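# Functional linear instrumental regression without stationarity: the minimax rate and the exact price of adaptation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Johannes (2016) found the minimax rate in functional linear instrumental regression under joint stationarity, 32 moments and oracle tuning. He left the non-stationary case and adaptation open. We determine the minimax rate without stationarity, under four moments and for any monotone eigenvalue profile. It contains a new term, the cost of learning the optimal instrument, and can be polynomially slower than the stationary rate. With slightly more than four moments we also determine the optimal adaptive rate. For polynomial decay, a logarithmic loss occurs exactly when the new term dominates. In the stationary model we recover the original rate with four moments, and attain it adaptively in both of the original examples.

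## 1. Introduction

We observe $n$ independent copies of a centred triple $(Y,X,W)$, with $X,W$ in $H=L^2[0,1]$ and
$$Y=\langle\beta,X\rangle+U,\qquad \mathbb E[UW]=0. \tag{1}$$
The slope $\beta$ has Sobolev smoothness $p$, and the loss is the squared Sobolev norm of order $\nu<p$.

### Previously known results

The sharpest result we know for (1) is that of Johannes [1, Theorems 3.2 and 3.3]. He gives the minimax rate in terms of the covariance eigenvalues $\lambda_j$ of the optimal linear instrument. For $\lambda_j\asymp j^{-2a}$ it is $n^{-2(p-\nu)/(2p+2a+1)}$. His upper bound requires:

- joint second order stationarity, used in the form that the covariance operators are diagonal in the Fourier basis;
- 32 moments of $(X,W)$ and 16 moments of $U$;
- a bounded first-stage operator and a doubling condition on the link function;
- a threshold chosen with knowledge of $p$ and the link.

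Without stationarity, convergence rates and limit laws for regularised estimators are due to Florens and Van Bellegem [2], Benatia, Carrasco and Florens [3], and Seong and Seo [4]. To our knowledge, no matching upper and lower bounds, and no optimal adaptive rates, were known there.

Minimax and adaptive results do exist for exogenous regressors [5, 6]. They also exist for nonparametric instrumental regression when a suitable basis for the instrument is given [7, 8]. Kernel instrumental regression learns the instrument, and its bounds contain a first-stage error [9, 10]. Optimality is shown in [9] when the first-stage sample makes that error negligible.

### What is new

Theorem 1 gives the minimax rate without stationarity, including the unavoidable first-stage cost. In particular, the lower bound of [1] is not attainable in general. Theorem 2 gives the optimal rate when the smoothness, the link and the spectrum of the instrument are unknown. Theorem 3 strengthens the upper bound of [1] in its own setting.

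The mechanism behind the new term is known from the theory of many weak instruments. With $J$ instruments, consistency requires the concentration parameter to exceed $\sqrt J$ (Chao and Swanson [11], Mikusheva and Sun [12]). Our estimator combines sample splitting [13], a ridge first stage [14], a Goldenshluger–Lepski rule [15], and the median device of Nemirovski and Yudin (see [16]). The lower bound for adaptation follows the idea of Lepski [17] and Brown and Low [18].

## 2. Results

Let $(\phi_j)_{j\ge1}$ be the real trigonometric basis, ordered by frequency. Put $f_j=\langle f,\phi_j\rangle$ and $\|f\|_s^2=\sum_j j^{2s}f_j^2$. Let $\Pi_k$ be the projection onto $H_k=\operatorname{span}(\phi_1,\dots,\phi_k)$. For a random element $\zeta$, write $|\zeta|_q=(\mathbb E\|\zeta\|^q)^{1/q}$. Define
$$\Gamma h=\mathbb E[\langle h,W\rangle W],\qquad Tf=\mathbb E[\langle f,X\rangle W].$$

Fix $0\le\nu<p$, $q\ge4$, $K\ge1$ and $\theta\in(0,1]$. Fix also a sequence $1\ge\lambda_1\ge\lambda_2\ge\dots>0$ such that, for some $\Lambda$,
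$$\sum_j\frac{\lambda_j}{\lambda_j+\mu}\le\Lambda\mu^{-\theta}\qquad(0<\mu\le1).\tag{2}$$
Taking $\mu=1$ gives $\sum_j\lambda_j\le2\Lambda$. For $\theta=1$, condition (2) is just summability.

Let $\mathcal P=\mathcal P(p,\lambda,\theta)$ be the class of laws satisfying the following conditions.

- **(A1)** Model (1) holds and $\|\beta\|_p\le K$.
- **(A2)** $|U|_q,\ |X|_q,\ |W|_2\le K$, and $|\langle W,h\rangle|_q\le K|\langle W,h\rangle|_2$ for all $h\in H$.
- **(A3)** $T=\Gamma L$ for an operator with $\|L\|\le K$, and $A=L^*\Gamma L$ satisfies
$$K^{-1}\sum_j\lambda_jf_j^2\le\langle Af,f\rangle\le K\sum_j\lambda_jf_j^2\qquad(f\in H).$$
- **(A4)** $\operatorname{tr}\Gamma(\Gamma+\mu)^{-1}\le K^2\mu^{-\theta}$ for $0<\mu\le1$.

Here $L^*W$ is the optimal linear instrument and $A$ is its covariance operator. Under stationarity, (A3) is the link condition of [1] together with its condition $\sup_j\lambda_j/w_j\le\tau$. No eigenfunctions are assumed known, and no spectral gaps are required.

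For $\theta=1$, (A4) follows from $|W|_2\le K$. This is the direct analogue of the class in [1]. A smaller $\theta$ describes an instrument with faster spectral decay. Condition (2) costs no generality: by (A3) the $j$th eigenvalue of $\Gamma$ is at least $\lambda_j/K^3$, so (A4) forces (2) for some $\Lambda$.

For $\ell\in\{0,1,\log n\}$ define
$$k_n(\ell)=\max\bigl\{k:\ k^{2p+1}\le n\lambda_k\ \text{ and }\ \ell\,k^{2p}\le n^2\lambda_k^{2+\theta}\bigr\},\qquad r_n(\ell)=k_n(\ell)^{-2(p-\nu)}.\tag{3}$$
Both inequalities hold for every $k\le k_n(\ell)$. Also $k_n(\ell)\to\infty$ and $r_n(\ell)\ge1/n$.

All statements are for sufficiently large $n$. Constants in $\lesssim$ and $\asymp$ may depend on the fixed parameters, but not on $n$ or on the law. Lower bounds assume $K\ge K_0(q,\Lambda)$, so that the class contains the Gaussian laws we use. Upper bounds hold for every $K$.

The rate in [1] is $r_n(0)$, because
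$$\min_k\Bigl\{k^{-2(p-\nu)}+\sum_{j\le k}\frac{j^{2\nu}}{n\lambda_j}\Bigr\}\asymp r_n(0).\tag{4}$$
For "$\lesssim$", take $k=k_n(0)$. For "$\gtrsim$", put $m=k_n(0)+1$. If $k<2m$, use the first term. Otherwise the sum is at least $m^{2\nu+1}/(n\lambda_m)>m^{-2(p-\nu)}$.

**Theorem 1 (minimax rate).** For every $q\ge4$,
$$\inf_{\tilde\beta}\ \sup_{\mathcal P}\ \mathbb E\|\tilde\beta-\beta\|_\nu^2\asymp r_n(1).$$
If the bound on $\|L\|$ is deleted from (A3), the minimax risk is at least $1/8$ for every $n$.

**Theorem 2 (adaptive rate).** Let $q>4$.

(a) There is an estimator $\hat\beta$, depending only on $(\nu,q,K)$, such that for all $p>\nu$, $\lambda$ and $\theta$ as above,
$$\sup_{\mathcal P(p,\lambda,\theta)}\mathbb E\|\hat\beta-\beta\|_\nu^2\lesssim r_n(\log n).$$

(b) Fix $(p,\lambda,\theta)$ and $\epsilon\in(0,1]$. Suppose an estimator has risk at most $n^{-\epsilon}r_n(\log n)$ at every law in $\mathcal P$ with $\beta=0$. Then its maximal risk over $\mathcal P$ is $\gtrsim r_n(\log n)$.

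**Polynomial decay.** Let $\lambda_j=j^{-2a}$, with $a>1/2$ and $1/(2a)\le\theta\le1$. Solving (3) gives:

| Regime | Minimax rate | Adaptive rate |
|---|---|---|
| $\theta a<p+1$ | $n^{-2(p-\nu)/(2p+2a+1)}$ | the same |
| $\theta a\ge p+1$ | $n^{-2(p-\nu)/(p+2a+\theta a)}$ | $(\sqrt{\log n}/n)^{2(p-\nu)/(p+2a+\theta a)}$ |

Thus **the stationary rate remains attainable if and only if $\theta a\le p+1$.** For example, when $p=\theta=1$, $\nu=0$ and $a=4$, the rate changes from $n^{-2/11}$ to $n^{-2/13}$.

The exponent of the minimax rate is strictly increasing in $p$. So an estimator that is minimax up to logarithms for a single $p'>p$ satisfies the hypothesis of Theorem 2(b). The logarithm in the table therefore cannot be improved.

**Exponential decay.** If $\log(1/\lambda_j)\asymp j^{2a}$, all three rates in (3) are of order $(\log n)^{-(p-\nu)/a}$.

**The stationary model.** The moment conditions in [1] are coordinatewise, whereas (A2) concerns all linear functionals of $W$. We therefore treat that model separately, in a class that contains the class of [1].

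In this paragraph and in Section 6, coefficients refer to the complex exponentials $e_1,e_2,\dots$, ordered by absolute frequency. Sobolev norms are computed in this basis, which gives equivalent norms. Put $x_j=\mathbb E|X_j|^2$, $w_j=\mathbb E|W_j|^2$ and $c_j=\mathbb E[\bar X_jW_j]$. Let $\mathcal S(p,\lambda)$ consist of the laws satisfying (A1) and
$$\mathbb E[\bar X_iW_j]=\mathbb E[\bar W_iW_j]=0\quad(i\ne j),\qquad |c_j|^2/w_j\ge\lambda_j/K,$$
$$|U|_q\le K,\qquad \sum_jx_j\le K^2,\qquad |X_j|_q\le K\sqrt{x_j},\qquad |W_j|_q\le K\sqrt{w_j}.$$
There is no bound on the first-stage operator, no upper link bound and no doubling condition.

**Theorem 3 (stationary case).**

(a) Let $q=4$. For any positive sequence $\lambda$, monotone or not, and any $k$, there is an estimator whose maximal risk over $\mathcal S(p,\lambda)$ is at most
$$C(K)\Bigl\{k^{-2(p-\nu)}+\sum_{j\le k}\frac{j^{2\nu}}{n\lambda_j}\Bigr\}.$$
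For nonincreasing summable $\lambda$, the minimax rate is $r_n(0)$.

(b) Let $q>4$ and $\alpha=2(q-2)/(q-4)$. One estimator, depending only on $(\nu,q,K)$, has maximal risk $\lesssim (k_n')^{-2(p-\nu)}$ over $\mathcal S(p,\lambda)$, for all $p>\nu$ and all nonincreasing summable $\lambda$. Here
$$k_n'=\max\{k:\ k^{2p}(k+(\log n)^\alpha)\le n\lambda_k\}.$$
For polynomial and exponential decay, $k_n'\asymp k_n(0)$, so adaptation costs nothing.

With $k=2k^*+1$, where $k^*$ is the balancing index of [1], part (a) gives the upper rate of [1]. The moment orders $(32,16)$ are replaced by $(4,4)$.

The adaptive estimators use the bound $K$. We do not treat adaptation to $K$, or adaptation with exactly four moments.

## 3. Tools

For $q>4$, put $\gamma=\min(1/2,\ q/4-1)$, and let $R$ be the smallest odd integer with $R\ge4/\gamma$. All subsamples have a size $m\le n$ with $n/m$ bounded in terms of $q$ only.

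**Sample means.** Let $\zeta$ take values in a separable Hilbert space, with $|\zeta|_{q/2}\le t$ and $\mathbb E\langle\zeta,h\rangle^2\le w$ for all unit vectors $h$. The mean $\bar\zeta$ of $m$ independent copies satisfies
$$\mathbb E\|\bar\zeta-\mathbb E\zeta\|^2\le t^2/m.\tag{5}$$
If $q>4$, then with $C=C(q)$,
$$\mathbb P\Bigl(\|\bar\zeta-\mathbb E\zeta\|^2>C\,\frac{t^2+w\log n}{n}\Bigr)\le Cn^{-\gamma}.\tag{6}$$

Inequality (6) follows from the Fuk–Nagaev inequality of Einmahl and Li [19]. It states that, for independent centred $Z_i$, $s>2$ and $x>0$,
$$\mathbb P\Bigl(\bigl\|\textstyle\sum Z_i\bigr\|\ge2\,\mathbb E\bigl\|\sum Z_i\bigr\|+x\Bigr)\le e^{-x^2/(3\varsigma^2)}+C_s\,x^{-s}\sum\mathbb E\|Z_i\|^s,$$
where $\varsigma^2=\sup_{\|h\|\le1}\sum\mathbb E\langle Z_i,h\rangle^2$. Take $s=q/2$ and $x=\sqrt m\,(t+\sqrt{3w\log n})$.

**Operator Bernstein inequality** [20, Theorem 7.3.1]. Let $S_i$ be independent centred self-adjoint matrices with $\|S_i\|\le b$ and $\sum\mathbb ES_i^2\preceq\mathcal V$. For $t\ge\|\mathcal V\|^{1/2}+b/3$,
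$$\mathbb P\Bigl(\bigl\|\textstyle\sum S_i\bigr\|>t\Bigr)\le 8\,\dfrac{\operatorname{tr}\mathcal V}{\|\mathcal V\|}\exp\Bigl(-\dfrac{t^2/2}{\|\mathcal V\|+bt/3}\Bigr).\tag{7}$$
It extends to operators on $H$ by taking increasing finite-dimensional compressions.

**Lemma 1 (selection).** Let $(f_i,k_i,s_i)$ be a finite nonempty family with $s_i\ge0$. Suppose $\|f_i-\beta\|_\nu\le d(k_i)+s_i$ for all $i$, where $d\ge0$ is nonincreasing. Let $\hat\imath$ minimise
$$\operatorname{crit}(i)=s_i+\max_{j:\,k_j\ge k_i}\bigl(\|f_i-f_j\|_\nu-s_i-s_j\bigr)_+ ,$$
which does not involve $d$. Then $\|f_{\hat\imath}-\beta\|_\nu\le3\min_i\{d(k_i)+s_i\}$.

*Proof.* Fix $i$. The triangle inequality gives $\operatorname{crit}(\hat\imath)\le\operatorname{crit}(i)\le s_i+2d(k_i)$.

If $k_{\hat\imath}\ge k_i$, the error of $f_{\hat\imath}$ is at most $d(k_i)+\operatorname{crit}(\hat\imath)\le 3d(k_i)+s_i$.

Otherwise $\|f_{\hat\imath}-f_i\|_\nu\le\operatorname{crit}(\hat\imath)+s_i\le2s_i+2d(k_i)$, and we add the error of $f_i$. ∎

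**Lemma 2 (from probability to risk).** Let $\|\beta\|_\nu\le K$. Suppose a procedure using $\lfloor n/R\rfloor$ observations returns $g$ with $\mathbb P(\|g-\beta\|_\nu>t)\le n^{-\gamma/2}$. Then there is an estimator, built without knowing $t$, with risk at most $9t^2+4K^22^R/n$.

*Proof.* Compute $g_1,\dots,g_R$ on disjoint subsamples. Choose the $g_i$ that minimises the median of the numbers $\|g_i-g_j\|_\nu$, $1\le j\le R$. Project it onto the ball $\{\|f\|_\nu\le K\}$.

With probability at least $1-2^Rn^{-\gamma R/4}\ge1-2^R/n$, a majority of the $g_j$ lie within $t$ of $\beta$. In that case the chosen point lies within $2t$ of a majority of the $g_j$. Two majorities intersect, so it lies within $3t$ of $\beta$. The projection does not increase the error, and it always bounds the error by $2K$. ∎

## 4. Upper bounds without stationarity

### 4.1 The estimator

Take three independent batches of size $m$, with averages $\hat{\mathbb E}_0,\hat{\mathbb E}_1,\hat{\mathbb E}_2$. Put $\mu_0=(\log n)^2/n$. For $k\ge1$ and $\mu\in[\mu_0,1]$, define
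$$\hat\Gamma=\hat{\mathbb E}_0\bigl[W\otimes W\,\mathbf 1\{\|W\|\le4K^3\}\bigr],\qquad V=(\hat\Gamma+\mu)^{-1/2}W.$$
For $i=1,2$, define $\hat B_i:H_k\to H$ by $\hat B_if=\hat{\mathbb E}_i[\langle f,X\rangle V]$. Put $\hat M=\hat B_1^*\hat B_2$.

Call $(k,\mu)$ *accepted* if $\langle\hat Mf,f\rangle\ge\mu\|f\|^2$ for all $f\in H_k$. In that case $\hat M$ is invertible, and we set
$$\hat\beta_{k,\mu}=\hat M^{-1}\hat B_1^*\,\hat{\mathbb E}_2[YV].$$
Otherwise set $\hat\beta_{k,\mu}=0$.

### 4.2 The weight operator

**Lemma 3.** With probability at least $1-1/n$,
$$\tfrac12(\Gamma+\mu)\preceq\hat\Gamma+\mu\preceq2(\Gamma+\mu)\qquad\text{for all }\mu\ge\mu_0.\tag{8}$$

*Proof.* By Cauchy–Schwarz, Markov's inequality and (A2),
$$\mathbb E\bigl[\langle W,h\rangle^2\mathbf 1\{\|W\|>4K^3\}\bigr]\le K^2\langle\Gamma h,h\rangle\cdot\frac{K}{4K^3}.$$
Hence $\frac34\Gamma\preceq\mathbb E\hat\Gamma\preceq\Gamma$.

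Let $z=(\Gamma+\mu_0)^{-1/2}W\,\mathbf 1\{\|W\|\le4K^3\}$ and $\Sigma=\mathbb E[z\otimes z]$. Then $\|z\|^2\le b:=16K^6/\mu_0$, $\Sigma\preceq I$ and $\operatorname{tr}\Sigma\le b$.

Apply (7) to $S_i=z_i\otimes z_i-\Sigma$, with $t=m/4$ and $\mathcal V=mb(\Sigma+\phi_1\otimes\phi_1)$. We have $mb\le\|\mathcal V\|\le2mb$ and $m/b\asymp(\log n)^2$. The failure probability is therefore at most $8(b+1)e^{-cm/b}\le1/n$.

Outside the failure event, $\pm(\hat\Gamma-\mathbb E\hat\Gamma)\preceq\frac14(\Gamma+\mu_0)$. This gives (8). ∎

Until the end of Section 4.3, we condition on batch 0 and assume (8). Then $\mathbb E[V\otimes V]\preceq2I$, and (A4) gives
$$N:=\mathbb E\|V\|^2\le2K^2\mu^{-\theta}.\tag{9}$$
For any bounded operator $G$, expand $\|GV\|^2$ in an orthonormal basis and apply Minkowski's inequality in $L^{q/2}$. With (A2), this gives the first of the bounds
$$|GV|_q\le K|GV|_2,\qquad |GV|_2^2\le2\|G\|_{\rm HS}^2.\tag{10}$$
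The second follows from $\mathbb E[V\otimes V]\preceq2I$.

Put $B=(\hat\Gamma+\mu)^{-1/2}T$. Let $B_k$ be its restriction to $H_k$, so that $\mathbb E\hat B_i=B_k$. Let $\sigma$ be the smallest eigenvalue of $M=B_k^*B_k$.

By (8), $\|Bf\|^2$ is within a factor 2 of $\langle\Gamma^2(\Gamma+\mu)^{-1}h,h\rangle$, where $h=Lf$. By Cauchy–Schwarz,
$$\langle\Gamma h,h\rangle^2\le\langle\Gamma^2(\Gamma+\mu)^{-1}h,h\rangle\,\langle(\Gamma+\mu)h,h\rangle.$$
Consequently
$$\frac{\langle Af,f\rangle^2}{2(\langle Af,f\rangle+K^2\mu\|f\|^2)}\le\|Bf\|^2\le2\langle Af,f\rangle.\tag{11}$$
The left side is increasing in $\langle Af,f\rangle$. Thus (A3) yields
$$\frac{\lambda_k^2}{2K(\lambda_k+K^3\mu)}\le\sigma\le2K\lambda_k.$$
We need two consequences:
$$\mu\le\frac{\lambda_k}{8K^3}\ \Longrightarrow\ \sigma\ge2\mu,\qquad\qquad \sigma\ge\frac\mu2\ \Longrightarrow\ \sigma\ge\frac{\lambda_k}{10K^5}.\tag{12}$$
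For the second, note that $\sigma\ge\mu/2$ forces $\mu\le4K\lambda_k$.

### 4.3 The error for one pair $(k,\mu)$

Let $\varepsilon=Y-\langle\Pi_k\beta,X\rangle$, so that $|\varepsilon|_q\le2K^2$. Define
$$b=\mathbb E[\varepsilon V]=B(\beta-\Pi_k\beta),\qquad \xi=\hat{\mathbb E}_2[\varepsilon V]-b,\qquad E_i=\hat B_i-B_k.$$
By (11), (A1) and (A3),
$$\|b\|^2\le2K^3\lambda_kk^{-2p}.\tag{13}$$
Write $b=\|b\|e$ with $\|e\|=1$. Put $D=(M+\mu)^{-1/2}$ and $F=DB_k^*$. Then $\|D\|\le\mu^{-1/2}$. Since $FF^*=DMD\preceq I$ on $H_k$, we also have $\|F\|\le1$ and $\|F\|_{\rm HS}^2\le k$.

All stochastic errors are collected in
$$Z=\frac{\|FE_1\|_{\rm HS}^2+\|FE_2\|_{\rm HS}^2+\|F\xi\|^2+\|E_1^*e\|^2}{\mu}+\frac{\|E_1^*E_2\|_{\rm HS}^2+\|E_1^*\xi\|^2}{\mu^2}.$$

**Lemma 4.** Suppose $Z\le1/192$.

(i) If $\mu\le\lambda_k/(8K^3)$, then $(k,\mu)$ is accepted.

(ii) If $(k,\mu)$ is accepted, then
$$\|\hat\beta_{k,\mu}-\beta\|_\nu\le46K^4k^{\nu-p}+10k^\nu\sqrt Z.$$

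*Proof.* We have
$$D(\hat M-M)D=FE_2D+(FE_1D)^*+DE_1^*E_2D.$$
This operator has norm at most $\sqrt{3Z}\le1/8$. Therefore
$$|\langle(\hat M-M)f,f\rangle|\le\tfrac18\langle(M+\mu)f,f\rangle\qquad(f\in H_k).$$
If $\sigma\ge2\mu$, this implies acceptance. So (i) follows from (12).

Conversely, acceptance gives $\mu\le\frac98\sigma+\frac18\mu$, so $\sigma\ge\mu/2$. Then $DMD\succeq I/3$, and $\|(D\hat MD)^{-1}\|\le(\frac13-\frac18)^{-1}\le5$. By (12) and (13), also $\|D\|^2\|b\|^2\le20K^8k^{-2p}$.

Since $\hat{\mathbb E}_2[YV]-\hat B_2\Pi_k\beta=b+\xi$,
$$\hat\beta_{k,\mu}-\Pi_k\beta=D(D\hat MD)^{-1}\bigl[Fb+DE_1^*b+F\xi+DE_1^*\xi\bigr].$$
The $L^2$ norm of this is at most
$$5\|D\|\|b\|(1+\sqrt Z)+10\sqrt Z\le45K^4k^{-p}+10\sqrt Z.$$
Finally, $\|f\|_\nu\le k^\nu\|f\|$ on $H_k$, and $\|\beta-\Pi_k\beta\|_\nu\le Kk^{\nu-p}$. ∎

**Lemma 5.** Put
$$v_\ell(k,\mu)=\frac{k+\ell}{n\mu}+\frac{\ell(N+\ell)}{(n\mu)^2}.$$
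There is $C_1=C_1(q,K)$ such that $\mathbb EZ\le C_1v_1(k,\mu)$. If $q>4$, then also
$$\mathbb P\bigl(Z>C_1v_{\log n}(k,\mu)\bigr)\le C_1n^{-\gamma}.$$

*Proof.* Let $G$ be a fixed bounded operator, and let $Q$ be either $\Pi_kX$ or $\varepsilon$. Consider the Hilbert–Schmidt operator $\zeta=\langle Q,\cdot\rangle\,GV$. The centred batch means of $\zeta$ are $GE_i$ and $G\xi$, respectively.

Hölder's inequality and (10) give $|\zeta|_{q/2}\le2K^3|GV|_2$. For $\|h\|_{\rm HS}\le1$, they also give
$$\mathbb E\langle\zeta,h\rangle_{\rm HS}^2=\mathbb E\langle Q,h^*GV\rangle^2\le|Q|_4^2\,|h^*GV|_4^2\le8K^6\|G\|^2.$$
Hence $\|GE_i\|_{\rm HS}^2$ and $\|G\xi\|^2$ are bounded by
$$C(q,K)\,\frac{|GV|_2^2+\ell\|G\|^2}{n}.\tag{14}$$
By (5), this holds in expectation with $\ell=1$. By (6), it holds with $\ell=\log n$ outside an event of probability $Cn^{-\gamma}$.

We apply (14) with four choices of $G$.

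1. With $G=F$, the three terms containing $F$ are $\lesssim(k+\ell)/n$.
2. With $G=\langle e,\cdot\rangle$, we get $\|E_1^*e\|^2\lesssim\ell/n$.
3. With $G=I$, we get $\|E_1\|_{\rm HS}^2\lesssim(N+\ell)/n$.
4. Condition on batch 1 and take $G=E_1^*$. Since batch 2 is independent of batch 1,
$$\|E_1^*E_2\|_{\rm HS}^2+\|E_1^*\xi\|^2\lesssim\ell\,\|E_1\|_{\rm HS}^2/n.$$

Iterated expectation gives the first claim, and a union bound gives the second. ∎

### 4.4 The oracle pair

Let $\ell\in\{1,\log n\}$. Suppose that
$$\tfrac12k_n(\ell)<k\le k_n(\ell),\qquad \frac{\lambda_k}{16K^3}<\mu\le\frac{\lambda_k}{8K^3}.\tag{15}$$
By (3), $n\lambda_k\ge n^{\theta/(2+\theta)}$. In particular $\mu\ge\mu_0$.

We also have $\ell/(n\lambda_k)\le k^{-2p}$. If $k\ge\ell$, this follows from the first inequality in (3). If $k<\ell$, it follows from $\ell k^{2p}\le\ell^{2p+1}\le n^{\theta/(2+\theta)}$.

So on the event (8), using (9) and (3),
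$$v_\ell(k,\mu)\lesssim\frac{k+\ell}{n\lambda_k}+\frac{\ell}{n^2\lambda_k^{2+\theta}}+\Bigl(\frac{\ell}{n\lambda_k}\Bigr)^2\lesssim k^{-2p}.\tag{16}$$

### 4.5 Proof of the upper bound in Theorem 1

Take $m=\lfloor n/3\rfloor$ and a pair satisfying (15) with $\ell=1$. Project $\hat\beta_{k,\mu}$ onto $\{\|f\|_\nu\le K\}$.

Given batch 0 and (8), Lemma 5 and (16) give $\mathbb EZ\lesssim k^{-2p}$. Markov's inequality then gives $\mathbb P(Z>1/192)\lesssim k^{-2p}$.

Use Lemma 4 when (8) holds and $Z\le1/192$. Otherwise bound the loss by $4K^2$. The risk is
$$\lesssim k^{-2(p-\nu)}+k^{2\nu}k^{-2p}+k^{-2p}+n^{-1}\lesssim r_n(1).\qquad∎$$

### 4.6 Proof of Theorem 2(a)

Take $m=\lfloor n/(3R)\rfloor$ and $\ell=\log n$. Consider the $O(\log^2n)$ pairs $(k,\mu)$ whose entries are integer powers of 2, with $1\le k\le n$ and $\mu_0\le\mu\le1$.

Let $\hat N=\hat{\mathbb E}_1\|V\|^2$, and define $\hat v(k,\mu)$ by replacing $N$ with $2\hat N$ in $v_\ell(k,\mu)$. Call a pair *admissible* if it is accepted and $C_1\hat v\le1/192$.

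Apply the rule of Lemma 1 to the admissible estimators $\hat\beta_{k,\mu}$, with
$$s_{k,\mu}=10k^\nu\sqrt{C_1\hat v(k,\mu)}.$$
Return $0$ if no pair is admissible. This procedure uses only $(\nu,q,K)$.

By (10), $\operatorname{Var}(\|V\|^2)\le K^4N^2$. So by Chebyshev's inequality, $N/2\le\hat N\le2N$ except with probability $4K^4/m$. Combine this with Lemmas 3 and 5 and a union bound. With probability at least $1-Cn^{-\gamma}\log^2n\ge1-n^{-\gamma/2}$, the event (8) holds and every pair satisfies
$$Z\le C_1v_\ell,\qquad v_\ell\le\hat v\le4v_\ell.$$

On this event, every admissible pair has $Z\le1/192$. Lemma 4(ii) then verifies the hypothesis of Lemma 1 with $d(k)=46K^4k^{\nu-p}$.

The grid contains a pair satisfying (15). For that pair, $\hat v\lesssim k^{-2p}\to0$ by (16). It is therefore admissible by Lemma 4(i), and $s_{k,\mu}\lesssim k^{\nu-p}$.

By Lemma 1, the selected estimator has squared error $\lesssim r_n(\log n)$ on this event. Lemma 2 completes the proof. ∎

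## 5. Lower bounds

All laws in this section are Gaussian. For a Gaussian random element, $|\zeta|_q\le C_q|\zeta|_2$. So (A2) reduces to bounds on second moments.

### 5.1 The bound $r_n(0)$

This part is the standard argument, as in [1, 5]. Let
$$X=W=\sum_j\sqrt{\lambda_j}\,g_j\phi_j,$$
where the $g_j$ and $U$ are independent standard normal variables. Then $L=I$, and (A2)–(A4) hold by (2).

Put $k=k_n(0)+1$, so that $n\lambda_k<k^{2p+1}$. Consider the slopes
$$\beta=\delta\sum_{j=k+1}^{2k}\pm\phi_j,\qquad \delta^2=(3k)^{-2p-1}.$$
They satisfy $\|\beta\|_p\le1$. Changing one sign gives a Kullback–Leibler divergence of at most $2n\lambda_k\delta^2\le1$.

By Pinsker's inequality, the two error probabilities of any test between such neighbours sum to at least $1-2^{-1/2}$. Assouad's lemma [21, Theorem 2.12] then bounds the minimax risk below by
$$c\,k^{2\nu+1}\delta^2\asymp r_n(0).$$

For Theorem 3, give both $\phi_{2i}$ and $\phi_{2i+1}$ the variance $\lambda_{2i}$. The laws then belong to $\mathcal S(p,\lambda)$. The variances with index above $k$ are still at most $\lambda_k$, so the same bound follows.

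### 5.2 Hiding the direction of the instrument

Let $\ell\in\{1,\log n\}$ and $k=k_n(\ell)+1$. If $k^{2p+1}>n\lambda_k$, then $r_n(\ell)=r_n(0)$, and Section 5.1 gives the required bound. We may therefore assume
$$k^{2p+1}\le n\lambda_k,\qquad n^2\lambda_k^{2+\theta}<\ell k^{2p}.\tag{17}$$
These inequalities imply $n\lambda_k^{1+\theta}<\ell$. Hence
$$J:=\lceil\lambda_k^{-\theta}\rceil\ge(n/\ell)^{\theta/(1+\theta)}.\tag{18}$$

Identify $\mathbb R^J$ with $H_J$. Let $S=(S_1,S_2)\in\mathbb R^2$, $g'\in\mathbb R^J$ and $(g_j)_{j\ne k}$ be independent and standard normal. For $t\in[0,1]$ and $u\in\mathbb R^J$, put $\omega_t=(1,t)/\sqrt{1+t^2}$ and define
$$Y=S_2,\qquad X=S_1\phi_k+\sum_{j\ne k}\sqrt{\lambda_j}\,g_j\phi_j,$$
$$W'=\sqrt{\lambda_k}\,\langle\omega_t,S\rangle\,u+g',\qquad W=\sqrt{\lambda_k}\,W'+\sum_{j\ne k}\sqrt{\lambda_j}\,g_j\phi_{J+j}.$$

**Lemma 6.** If $t\le k^{-p}$ and $\frac12\le\|u\|^2\le2$, this law belongs to $\mathcal P$, with slope $\beta=t\phi_k$.

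*Proof.* The error $U=S_2-tS_1$ is uncorrelated with $\langle\omega_t,S\rangle$, so it is independent of $W$. Also $\|\beta\|_p\le1$. This proves (A1).

The operator $\Gamma$ is block diagonal. It equals $\lambda_k(I+\lambda_kuu^\top)$ on $H_J$, and has eigenvalue $\lambda_j$ on $\phi_{J+j}$ for $j\ne k$. Moreover, $T\phi_j=\lambda_j\phi_{J+j}$ for $j\ne k$, and $T\phi_k=\lambda_ku/\sqrt{1+t^2}$. So $T=\Gamma L$ with
$$L\phi_j=\phi_{J+j}\quad(j\ne k),\qquad L\phi_k=\frac{u}{\sqrt{1+t^2}\,(1+\lambda_k\|u\|^2)}.$$
These vectors are orthogonal, so $\|L\|\le\sqrt2$. The operator $A$ is diagonal, with $A_{jj}=\lambda_j$ for $j\ne k$ and
$$A_{kk}=\frac{\lambda_k\|u\|^2}{(1+t^2)(1+\lambda_k\|u\|^2)}\in[\lambda_k/6,\ 2\lambda_k].$$
This proves (A3).

The first block of $\Gamma$ has $J\le2\lambda_k^{-\theta}$ eigenvalues, each at most $3\lambda_k$. Its trace is therefore at most 6. Its contribution to (A4) is at most
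$$J\min(1,3\lambda_k/\mu)\le J(3\lambda_k/\mu)^\theta\le6\mu^{-\theta}.$$
The other block is controlled by (2). Finally, $\mathbb E\|X\|^2\le1+2\Lambda$ and $\mathbb EU^2\le2$. This proves (A2) and (A4). ∎

Draw $u\sim N(0,I_J/J)$ once, and then draw $n$ observations from the law above. Let $\mathbb Q_t$ be the resulting mixture. The chi-squared tail bound gives
$$\pi_J:=\mathbb P\bigl(\|u\|^2\notin[\tfrac12,2]\bigr)\le2e^{-cJ}.$$

**Lemma 7.** $\ \mathrm{KL}(\mathbb Q_t\,\|\,\mathbb Q_0)\le2n^2\lambda_k^2t^2/J$.

*Proof.* Let $\mathbf S$ be the $n\times2$ matrix of copies of $S$. Its law does not depend on $t$. The $g_j$ are independent of $(S,W')$, and their law does not depend on $t$ either.

Given $\mathbf S$, the $J$ columns of the $n\times J$ matrix of copies of $W'$ are independent $N(0,\Sigma_t)$ vectors, where
$$\Sigma_t=I_n+\frac{\lambda_k}{J}\,y_ty_t^\top,\qquad y_t=\mathbf S\,\omega_t.$$
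Put $\Delta=\Sigma_t-\Sigma_0$. The sum of the two divergences between $N(0,\Sigma_t)$ and $N(0,\Sigma_0)$ equals $\frac12\operatorname{tr}(\Sigma_0^{-1}\Delta\Sigma_t^{-1}\Delta)$. This is at most $\frac12\|\Delta\|_{\rm HS}^2$, because $\Sigma_0,\Sigma_t\succeq I$.

Next, $\|y_ty_t^\top-y_0y_0^\top\|_{\rm HS}\le\|y_t-y_0\|\,\|y_t+y_0\|$. The two factors are independent, since $\omega_t-\omega_0\perp\omega_t+\omega_0$. The chain rule now gives
$$\mathrm{KL}(\mathbb Q_t\|\mathbb Q_0)\le\frac{\lambda_k^2}{2J}\,n^2\|\omega_t-\omega_0\|^2\|\omega_t+\omega_0\|^2=\frac{2n^2\lambda_k^2}{J}\cdot\frac{t^2}{1+t^2}.\qquad∎$$

### 5.3 Completing the proofs of Theorems 1 and 2

Take $t=c_0k^{-p}$ with $0<c_0\le1$. By Lemma 7 and (17),
$$\mathrm{KL}(\mathbb Q_t\|\mathbb Q_0)\le2c_0^2\ell.$$
The squared distance between the two slopes is $t^2k^{2\nu}\asymp c_0^2\,r_n(\ell)$.

Let $\tilde\beta$ be any estimator. Let $\rho$ be its maximal risk over $\mathcal P$, and $\rho_0\le\rho$ its maximal risk over the laws in $\mathcal P$ with $\beta=0$. Put $\mathcal E=\{\|\tilde\beta\|_\nu\ge tk^\nu/2\}$. Lemma 6 and Markov's inequality give
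$$\mathbb Q_0(\mathcal E)\le\frac{4\rho_0}{t^2k^{2\nu}}+\pi_J,\qquad \mathbb Q_t(\mathcal E^c)\le\frac{4\rho}{t^2k^{2\nu}}+\pi_J.\tag{19}$$
By (18), $\pi_J$ decays faster than any power of $n$.

**Lower bound in Theorem 1.** Take $\ell=1$ and $c_0=1/2$. Pinsker's inequality gives $\mathbb Q_0(\mathcal E)+\mathbb Q_t(\mathcal E^c)\ge1/2$. By (19), $\rho\gtrsim r_n(1)$.

**Theorem 2(b).** Take $\ell=\log n$ and $c_0^2=\epsilon/16$. The hypothesis and (19) give $\mathbb Q_0(\mathcal E)\le n^{-\epsilon/2}$. By the data processing inequality,
$$\mathbb Q_t(\mathcal E)\log\frac1{\mathbb Q_0(\mathcal E)}\le\mathrm{KL}(\mathbb Q_t\|\mathbb Q_0)+\log2\le\frac\epsilon8\log n+\log2.$$
Hence $\mathbb Q_t(\mathcal E)\le\frac14+o(1)$. The second inequality in (19) gives $\rho\gtrsim r_n(\log n)$.

**The last assertion of Theorem 1.** Fix $n$. Use the same construction with $k=1$, $t\in\{0,1\}$ and arbitrary $J$. In the definition of $W$, replace the term $\sqrt{\lambda_k}\,W'$ by $sW'$, where $s>0$.

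This rescaling changes neither $A$ nor the proof of Lemma 7. For $s$ small enough, depending on $J$, conditions (A2) and (A4) hold. Only the bound on $\|L\|$ is lost.

As $J\to\infty$, both the divergence and $\pi_J$ tend to zero. Adding the two inequalities in (19), with $t=k=1$, gives $8\rho\ge1$. ∎

## 6. Proof of Theorem 3

Let $\hat{\mathbb E}$ denote the sample average, and put
$$\hat g_j=\hat{\mathbb E}[YW_j],\qquad \hat c_j=\hat{\mathbb E}[\bar X_jW_j],\qquad \hat w_j=\hat{\mathbb E}|W_j|^2.$$
Diagonality gives $\mathbb E[YW_j]=\beta_jc_j$. Minkowski's inequality gives $|X|_q\le K^2$, and hence $|Y|_q\le2K^3$. Define
$$\xi_j=\frac{\hat g_j-\beta_jc_j}{\sqrt{w_j}},\qquad \eta_j=\frac{\hat c_j-c_j}{\sqrt{w_j}}.$$
Whenever $\hat c_j\ne0$,
$$\frac{\hat g_j}{\hat c_j}-\beta_j=\frac{\sqrt{w_j}}{\hat c_j}\,(\xi_j-\beta_j\eta_j).\tag{20}$$

**(a)** Let $\tilde\beta_j$ be the projection of $\hat g_j/\hat c_j$ onto the disc of radius $K$, with $\tilde\beta_j=0$ if $\hat c_j=0$. Fourth moments give $\mathbb E|\xi_j|^2+\mathbb E|\eta_j|^2\le C(K)/n$.

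Use (20) when $|\hat c_j-c_j|\le|c_j|/2$, and Chebyshev's inequality otherwise. This gives
$$\mathbb E|\tilde\beta_j-\beta_j|^2\le\frac{4w_j}{|c_j|^2}\Bigl(\mathbb E|\xi_j-\beta_j\eta_j|^2+4K^2\,\mathbb E|\eta_j|^2\Bigr)\le\frac{C(K)}{n\lambda_j}.$$
So the estimator $\sum_{j\le k}\tilde\beta_je_j$ has the stated risk. The minimax claim follows from (4) and Section 5.1.

**(b)** Use $\lfloor n/R\rfloor$ observations and put $\ell=\log n$. We claim that, with probability at least $1-n^{-\gamma/2}$, the following hold for all $j\le\sqrt n$ and all dyadic $k\le\sqrt n$:
$$\frac{w_j}2\le\hat w_j\le2w_j,\qquad \sum_{i\le\sqrt n}|\eta_i|^2\le\frac{C\ell}n,\qquad \sum_{i\le k}|\xi_i|^2\le\frac{C(k+\ell^\alpha)}n.\tag{21}$$
Here $C=C(q,K)$.

The first bound fails with probability $O(n^{-1/2})$, by Chebyshev's inequality and a union bound.

For the second, apply (6) to $\zeta=(\bar X_iW_i/\sqrt{w_i})_{i\le\sqrt n}$. Minkowski's inequality in $L^{q/4}$ gives $|\zeta|_{q/2}^2\le K^4\sum_ix_i\le K^6$. So we may take $t^2=w=K^6$.

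For the third, apply (6) to $\zeta=(YW_i/\sqrt{w_i})_{i\le k}$, for which $|\zeta|_{q/2}^2\lesssim k$. For a unit vector $h\in\mathbb C^k$, the variable $W_h=\sum_{i\le k}h_iW_i/\sqrt{w_i}$ satisfies $|W_h|_2=1$ and $|W_h|_q\le K\sqrt k$. Since
$$\frac14=\frac{1/\alpha}{2}+\frac{1-1/\alpha}{q},$$
interpolation gives $|W_h|_4^2\le(K^2k)^{1-1/\alpha}$. By Cauchy–Schwarz, we may therefore take $w\lesssim k^{1-1/\alpha}$ in (6). Young's inequality gives $\ell k^{1-1/\alpha}\le k+\ell^\alpha$. A union bound over the $O(\log n)$ values of $k$ proves (21).

For dyadic $k\le\sqrt n$, put
$$f_k=\sum_{j\le k}\frac{\hat g_j}{\hat c_j}\,e_j,\qquad \hat\mu_k=\min_{j\le k}\frac{|\hat c_j|^2}{\hat w_j},\qquad s_k=C_2\,k^\nu\Bigl(\frac{k+\ell^\alpha}{n\hat\mu_k}\Bigr)^{1/2}.$$
Discard $k$ if $\hat c_j=0$ for some $j\le k$. Select among the remaining $f_k$ by Lemma 1, and return $0$ if none remain.

By (20) and (21), a suitable $C_2=C_2(q,K)$ ensures that every remaining $k$ satisfies
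$$\|f_k-\beta\|_\nu\le Kk^{\nu-p}+s_k.$$

Since $\lambda$ is nonincreasing and summable, $k\lambda_k$ is bounded. Hence $(k_n')^{2p+2}\lesssim n$, and so $k_n'\le\sqrt n$. Take a dyadic $k\in(k_n'/2,\ k_n']$.

For this $k$ we have $n\lambda_k\ge\ell^\alpha$, and $\alpha>1$. So (21) gives $|\eta_j|^2\le\lambda_k/(4K)$ for all $j\le k$. It follows that $\hat\mu_k\ge\lambda_k/(8K)$, and hence $s_k\lesssim k^{\nu-p}$.

By Lemma 1, the selected estimator has squared error $\lesssim(k_n')^{-2(p-\nu)}$ on the event (21). Lemma 2 turns this into the stated risk bound. ∎

## References

1. J. Johannes. Functional linear instrumental regression under second order stationarity. arXiv:1603.01649, 2016.
2. J.-P. Florens and S. Van Bellegem. Instrumental variable estimation in functional linear models. *J. Econometrics* 186, 2015.
3. D. Benatia, M. Carrasco and J.-P. Florens. Functional linear regression with functional response. *J. Econometrics* 201, 2017.
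4. D. Seong and W.-K. Seo. Functional instrumental variable regression with an application to estimating the impact of immigration on native wages. arXiv:2110.12722.
5. H. Cardot and J. Johannes. Thresholding projection estimators in functional linear models. *J. Multivariate Anal.* 101, 2010.
6. F. Comte and J. Johannes. Adaptive functional linear regression. *Ann. Statist.* 40, 2012.
7. X. Chen and M. Reiß. On rate optimality for ill-posed inverse problems in econometrics. *Econometric Theory* 27, 2011.
8. J. Johannes and M. Schwarz. Partially adaptive nonparametric instrumental regression. arXiv:1003.3128.
9. D. Meunier, Z. Li, T. Christensen and A. Gretton. Nonparametric instrumental regression via kernel methods is minimax optimal. arXiv:2411.19653.
10. G. Baquet and G. Van Bever. Nonparametric instrumental kernel regression: the well- and misspecified setting under general link conditions. arXiv:2611.21391, 2026.
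11. J. Chao and N. Swanson. Consistent estimation with a large number of weak instruments. *Econometrica* 73, 2005.
12. A. Mikusheva and L. Sun. Inference with many weak instruments. *Rev. Econ. Stud.* 89, 2022.
13. J. Angrist and A. Krueger. Split-sample instrumental variables estimates of the return to schooling. *J. Bus. Econ. Statist.* 13, 1995.
14. M. Carrasco. A regularization approach to the many instruments problem. *J. Econometrics* 170, 2012.
15. A. Goldenshluger and O. Lepski. Bandwidth selection in kernel density estimation: oracle inequalities and adaptive minimax optimality. *Ann. Statist.* 39, 2011.
16. D. Hsu and S. Sabato. Loss minimization and parameter estimation with heavy tails. *J. Mach. Learn. Res.* 17, 2016.
17. O. Lepski. On a problem of adaptive estimation in Gaussian white noise. *Theory Probab. Appl.* 35, 1990.
18. L. Brown and M. Low. A constrained risk inequality with applications to nonparametric functional estimation. *Ann. Statist.* 24, 1996.
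19. U. Einmahl and D. Li. Characterization of LIL behavior in Banach space. *Trans. Amer. Math. Soc.* 360, 2008. The inequality used is Theorem 4 of arXiv:math/0608687.
20. J. Tropp. An introduction to matrix concentration inequalities. *Found. Trends Mach. Learn.* 8, 2015.
21. A. Tsybakov. *Introduction to Nonparametric Estimation.* Springer, 2009.
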